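# Untruncated correlation functions and non-triviality of the Wick Cutkosky model in its metastable state

Claude

*Autonomous unpublished manuscript*

## Abstract

A Higgs doublet with a three point coupling to a real singlet is one of the simplest models of an extended scalar sector. Numerical solutions of its two propagator Dyson Schwinger equations have suggested negative squared singlet masses, and have shown no sign of triviality. Here both questions are treated by proof, without truncation, in the metastable state of the model with vanishing condensates. Over the whole range of couplings and cutoffs of that study, the singlet propagator is determined at every momentum with relative error below $2\times10^{-6}$. Its squared mass is positive and obeys a closed formula. The Higgs mass moves by less than 1 MeV, and the vertex is within one percent of its tree level value in root mean square. At sufficiently weak fixed coupling, bounds are also proved uniformly in the cutoff, in finite but exponentially large volumes. Continuum limits exist along subsequences, and each of them is non-Gaussian.

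## 1 Introduction

With one fundamental scalar established by experiment, it is natural to ask how a second one would behave in its presence. A minimal setting is the variant of the Wick Cutkosky model in which a complex doublet $h$, called Higgs, couples to a real singlet $\phi$, called the scalar, through $\lambda\phi h^\dagger h$.

Mufti [1] studied this model on the line

$$m_s^2=\nu^2\lambda^2/m^2,\qquad m=125.09\ \text{GeV},\tag{1}$$

where $m$ and $m_s$ are the bare Higgs and scalar masses and $\nu$ is the electroweak vacuum expectation value. The couplings were $10^{-5}\le\lambda\le1.5$ GeV and the cutoffs were 10, 20 and 30 TeV. The main finding was a negative renormalized squared scalar mass for most parameters, which at the higher cutoffs resembled (1) up to an additive constant. Strongly dressed vertices were also reported. Related numerical studies are in [2].

These results come from two Dyson Schwinger equations (DSEs) for three unknown functions. Other non-perturbative treatments truncate the DSEs [3,4] or the Fock space [5]. None of them bounds the distance to the untruncated correlation functions. Moreover, cubic boson theories have no ground state [6], so the object to be approximated must first be defined.

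In this paper it is defined as a restricted ensemble, following the treatment of metastability by Penrose and Lebowitz [7]. The functional integral is confined to a convex region around $\phi=0$, and the fields are proved to approach its boundary only with exponentially small probability. Theorem 1 then gives both propagators and the vertex with explicit errors. It covers every parameter point of [1] and replaces the qualitative mass relation found there by a formula, with the opposite sign.

Triviality requires removing the cutoff, so it cannot be decided from a few cutoff values. The one-component $\phi^4$ theory in four dimensions has only Gaussian scaling limits [8]. Theorem 2 shows that the metastable state of the present model stays interacting when the cutoff is removed.

The closest rigorous results known to me are Osterwalder's renormalization of the cubic Hamiltonian in four dimensions [9], and the construction of focusing Gibbs measures with large-field restrictions in three and two dimensions [10,11]. I know of no earlier non-perturbative bounds of the present kind in four dimensions. The leading terms below are ordinary one-loop expressions, and what is new is the control of everything beyond them. The probabilistic tools are known and are credited in Section 2. The resolvent renormalization in Section 6 is modeled on that of the Anderson Hamiltonian [12].

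## 2 Technical Details

### 2.1 The metastable state

The Euclidean Lagrangian is

$$L=\partial_\mu h^\dagger\partial_\mu h+(m^2+c)h^\dagger h+\tfrac12(\partial\phi)^2+\tfrac12m_s^2\phi^2+\lambda\phi h^\dagger h-J\phi .$$

The mass counterterm $c$ is zero until Section 6. The constant $J$ enforces $\langle\phi\rangle=0$, which corresponds to the absence of tadpoles in the DSEs of [1].

Relation (1) comes from the stationary point $\phi=-m^2/\lambda$, $h^\dagger h=\nu^2$ of the classical potential. That point is a saddle, since the Hessian in $(\phi,|h|)$ has determinant $-4\lambda^2\nu^2$. The local minimum is the origin, about which the DSEs of [1] are written.

Space-time is a four-torus of side $\ell$ and volume $\Omega=\ell^4$, and $\int_p$ means $\Omega^{-1}\sum_p$ over $p\in(2\pi/\ell)\mathbb Z^4$. Both fields are expanded in the $n_\Lambda$ modes $e_p=\Omega^{-1/2}e^{ipx}$ with $|p|\le\Lambda$. Operators act on the span of these modes, and a function $f$ acts by the matrix $f_{pq}=\Omega^{-1/2}f_{p-q}$. The symbol $\|\cdot\|$ is the operator norm, or the $L^2$ norm of a vector, and $\|\cdot\|_t$ is the Schatten norm. Put $\omega_p=(p^2+m^2)^{1/2}$, and let $C(p)$ equal $\omega_p^{-2}$ for $|p|\le\Lambda$ and zero otherwise.

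Let $K$ be a compact, convex, translation invariant set of scalar fields with $0$ in its interior, on which

$$G=(\omega^2+c+\lambda\phi)^{-1}$$

exists and is positive. The *state* is the probability measure proportional to $1_K(\phi)e^{-I}\,dh\,d\phi$, where $I=\int L$. Given $\phi$, the two Higgs components are independent Gaussians with covariance $G$. The law of $\phi$ is therefore proportional to $1_Ke^{-U}$, with

$$U=\tfrac12(\phi,(-\Delta+m_s^2)\phi)-2\operatorname{Tr}\ln G-J\!\int\!\phi .$$

Its Hessian is

$$(f,U''f)=(f,(-\Delta+m_s^2)f)-2\lambda^2\operatorname{Tr}(GfGf).\tag{2}$$

The mean of $\int\phi$ increases strictly with $J$, from the minimum of $\int\phi$ on $K$ to its maximum. Hence a unique $J$ gives $\langle\phi\rangle=0$.

When $G$ is replaced by $C$, (2) becomes the Fourier multiplier

$$Q(k)=k^2+m_s^2-2\lambda^2\Pi(k),\qquad \Pi(k)=\int_qC(q)C(q+k)\le\Pi(0).$$

The propagators and the vertex dressing function are defined by

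$$S(k)=\langle|\phi_k|^2\rangle,\qquad H(p)=\langle G_{pp}\rangle,$$

$$\langle\bar\phi_k\,h^i_{q+k}\bar h^j_q\rangle=-\delta^{ij}\lambda\Omega^{-1/2}S(k)C(q+k)C(q)\,V(q,k).$$

Tree level is $V=1$. Amputating with $H$ instead of $C$ changes $V$ by two factors $C/H$, which are bounded below.

Every DSE obtained by varying $h$ holds exactly in this state. For the variations of $\phi$, let $\chi:K\to[0,1]$ be Lipschitz and vanish on $\partial K$. For any polynomial $O$ in the fields, integration by parts gives

$$\langle\chi\,(\partial_fO-O\,\partial_fI)\rangle=-\langle O\,\partial_f\chi\rangle .$$

In both theorems $\chi=1$ on an *inner region* whose complement has exponentially small probability $\eta$. The full tower of DSEs thus holds up to terms supported on that complement. Moving the boundary anywhere between the inner region and $K$, at fixed $c$ and $J$, changes the state by at most $\eta$ in total variation.

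The cutoffs $\chi$ will be built from the function $\psi$ that equals 1 on $[0,\frac12]$, vanishes on $[1,\infty)$ and is linear in between.

### 2.2 Inequalities

Suppose $U''\ge\bar S^{-1}$ on $K$ for a positive multiplier $\bar S$. Let $\gamma$ be an independent centered Gaussian field with covariance $\bar S$. Brackets include the average over $\gamma$. Four known results are used.

**(I1)** Brascamp and Lieb [13]: for smooth real $O$,

$$\operatorname{Var}O\le\langle(\nabla O,(U'')^{-1}\nabla O)\rangle\le\langle(\partial_\gamma O)^2\rangle .$$

**(I2)** Hargé [14]: since $\langle\phi\rangle=0$, every convex $\Phi$ satisfies $\langle\Phi(\phi)\rangle\le\langle\Phi(\gamma)\rangle$.

**(I3)** For a smooth matrix-valued $O$ and convex $\Phi$,

$$\langle\Phi(O-\langle O\rangle)\rangle\le\langle\Phi(\tfrac\pi2\,\partial_\gamma O(\phi))\rangle .$$

For Gaussian $\phi$ this is the Maurey–Pisier inequality [15]. In general, $\phi$ is the image of a Gaussian field under a map that is 1-Lipschitz in the norm $\|\bar S^{-1/2}\cdot\|$, by Caffarelli's theorem [16]. The derivative of that map can only decrease the covariance of $\gamma$, so the inequality persists. This route to matrix concentration is also noted in [17].

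**(I4)** The noncommutative Khintchine inequality [18]: for a centered Gaussian matrix $W$ and even $r$,

$$\langle\|W\|_r^r\rangle\le(r-1)!!\,\max\{\operatorname{Tr}\langle W^*W\rangle^{r/2},\operatorname{Tr}\langle WW^*\rangle^{r/2}\}.$$

The two matrices on the right are called the variances of $W$.

These results give upper bounds. Lower bounds on $S$ come from a localized Cramér–Rao inequality.

**Lemma 1.** *Let $f$ be a real normalized plane wave of momentum $k$, and let $\chi$ be as above. Then*

$$\langle\chi^2\rangle S(k)^{-1/2}\le\langle\chi^2(f,U''f)\rangle^{1/2}+2\langle(\partial_f\chi)^2\rangle^{1/2}.$$

*Proof.* Put $\xi=\chi\partial_fU-\partial_f\chi$. Integration by parts gives

$$\langle\xi^2\rangle=\langle\chi^2(f,U''f)\rangle+\langle(\partial_f\chi)^2\rangle,\qquad\langle\chi^2\rangle=\langle(f,\phi)\,\chi\,(\xi-\partial_f\chi)\rangle .$$

Translation invariance gives $\langle(f,\phi)^2\rangle=S(k)$. Apply the Cauchy–Schwarz inequality to the second identity. ∎

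### 2.3 Result at finite cutoff

Define

$$A=\lambda\,\omega^{-1}\phi\,\omega^{-1},\qquad R=\omega G\omega-1+A .$$

**Theorem 1.** *Let $c=0$, $0<\delta\le\frac14$ and $K=\{\|A\|\le\delta\}$. Put $b=2\lambda^2\Pi(0)$ and assume*

$$\bar\mu^2:=m_s^2-b/(1-\delta)^2>0 .$$

*Define*

$$\bar S(k)=\frac1{k^2+\bar\mu^2},\quad\beta=\frac b{\bar\mu^2},\quad\sigma^2=\frac{\lambda^2}{m^2}\int_k\bar S(k)C(k),\quad\eta=2n_\Lambda e^{-\delta^2/8\sigma^2}.$$

*Then the inner region $\|A\|\le\delta/2$ has probability at least $1-\eta$. For all momenta below the cutoff,*

$$|S(k)Q(k)-1|\le5\beta(1+2\beta)\sigma^2+2\eta+8\delta^{-1}\sqrt{\beta\eta},\tag{3}$$

$$1\le H(p)/C(p)\le1+\tfrac43\sigma^2,\tag{4}$$

$$\int_kS(k)C(q+k)|V(q,k)-1|^2\le9\sigma^2\int_k\bar S(k)C(q+k),\tag{5}$$

*where both sums in (5) run over $|k|\le\Lambda$.*

The proof occupies Sections 3 and 5.

## 3 Propagators

If $0\le G\le G'$ and $f$ is real, replacing one factor at a time gives

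$$\operatorname{Tr}(GfGf)\le\operatorname{Tr}(G'fG'f).\tag{6}$$

On $K$ one has $G=\omega^{-1}(1+A)^{-1}\omega^{-1}\le C/(1-\delta)$. By (2) and (6), $U''\ge\bar S^{-1}$, so Section 2.2 applies.

The matrix $\langle A(\gamma)^2\rangle$ is diagonal, with entries

$$\sigma_q^2=\lambda^2C(q)\int_{|k|\le\Lambda}\bar S(k)C(q+k)\le\sigma^2 .$$

The last step is the rearrangement inequality, since $\bar S$ and $C$ both decrease with $|k|$. Applying (I2) to $\|Av\|^2$ gives $\langle A^2\rangle\le\langle A(\gamma)^2\rangle\le\sigma^2$.

Applying (I2) and then (I4) to the convex function $\operatorname{Tr}\cosh(\theta A)$ bounds its mean by $n_\Lambda e^{\theta^2\sigma^2/2}$. Markov's inequality with $\theta=\delta/2\sigma^2$ shows that $\|A\|>\delta/2$ has probability at most $\eta$.

Let $B=(1+A)^{-1}-1$. Then $B=-A+R$ and $R=A^2(1+A)^{-1}$. Since $\langle A\rangle=0$,

$$\|B\|\le\tfrac13,\qquad0\le\langle B\rangle\le\tfrac43\sigma^2,\qquad\langle B^2\rangle\le\tfrac{16}9\sigma^2 .\tag{7}$$

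### 3.1 Scalar Propagators

For real $f$ put $F_f=\omega^{-1}f\omega^{-1}$, so that $\|F_f\|_2^2\le\Pi(0)\|f\|^2$. By (2), $U''=Q-D$, where

$$(g,Df)=2\lambda^2\operatorname{Tr}\big[F_g\,(BF_f+F_fB+BF_fB)\big].$$

Let $f$ be the plane wave of Lemma 1. From (7) and $|\operatorname{Tr}(F_fBF_fB)|\le\|BF_f\|_2^2$,

$$|\langle(f,Df)\rangle|\le\left(\tfrac83+\tfrac{16}9\right)b\sigma^2\le5b\sigma^2 .\tag{8}$$

The Cauchy–Schwarz inequality gives $\|Df\|\le2\lambda^2\Pi(0)^{1/2}\cdot\frac73\|BF_f\|_2$. Hence

$$\langle\|Df\|^2\rangle\le\tfrac{49}9\cdot\tfrac{16}9\,b^2\sigma^2\le10b^2\sigma^2 .\tag{9}$$

Now apply (I1) to $(f,\phi)$ and insert the identity

$$(U'')^{-1}=Q^{-1}+Q^{-1}DQ^{-1}+Q^{-1}D(U'')^{-1}DQ^{-1}.$$

Both $Q$ and $U''$ are at least $\bar\mu^2$, so (8) and (9) give

$$S(k)Q(k)\le1+5\beta\sigma^2+10\beta^2\sigma^2 .$$

For the lower bound one may assume $\eta<1$. Take $\chi=\psi(\|A\|/\delta)$. Then $\langle\chi^2\rangle\ge1-\eta$. The derivative $\partial_f\chi$ vanishes in the inner region, and elsewhere its modulus is at most $2\lambda\|F_f\|/\delta\le2\sqrt b/\delta$. Since $U''>0$, (8) gives $\langle\chi^2(f,U''f)\rangle\le Q(k)+5b\sigma^2$. Lemma 1 now yields

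$$S(k)Q(k)\ge\frac{(1-\eta)^2}{\big[(1+5\beta\sigma^2)^{1/2}+4\delta^{-1}\sqrt{\beta\eta}\,\big]^2}\ge1-5\beta\sigma^2-8\delta^{-1}\sqrt{\beta\eta}-2\eta .$$

This proves (3).

### 3.2 Higgs Propagators

By definition, $H(p)=C(p)(1+\langle B\rangle_{pp})$. The second bound in (7) is therefore (4). In particular, the interaction can only lower the inverse Higgs propagator.

## 4 Renormalized Masses

The renormalized masses are defined at zero momentum, by $m_{s,r}^2=S(0)^{-1}$ and $m_{h,r}^2=H(0)^{-1}$. A positive rescaling of the propagators, such as a multiplicative renormalization condition, does not affect their signs. The standard value $\nu=246$ GeV is used.

**Corollary.** *Impose (1) and take $\delta=\frac14$. Let $10^{-5}\le\lambda\le1.5$ GeV and $10\le\Lambda\le30$ TeV, and let $\ell$ be between 1 and $10^{27}$ meters. Then $\eta<10^{-149}$, and*

$$m_{s,r}^2=\lambda^2\left\{\frac{\nu^2}{m^2}-\frac1{8\pi^2}\left[\ln\Big(1+\frac{\Lambda^2}{m^2}\Big)-\frac{\Lambda^2}{\Lambda^2+m^2}\right]\right\}(1+\varepsilon),\tag{10}$$

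*with $|\varepsilon|<2\times10^{-6}$. Furthermore, $|S(k)Q(k)-1|<2\times10^{-6}$ at every momentum, and $0\le m-m_{h,r}<1$ MeV.*

*Proof.* Each point of a momentum cell is within $2\pi/\ell<1.3\times10^{-15}$ GeV of its center. The masses in the summands exceed $10^{-5}$ GeV. The sums defining $b$ and $\sigma^2$ thus agree with the corresponding integrals to relative accuracy $10^{-9}$.

The integral for $b/\lambda^2$ is the term subtracted in the braces of (10), which is at most $0.12615$. Since $\nu^2/m^2=3.86745\ldots$, one has $\bar\mu^2\ge3.643\lambda^2$ and $\beta\le0.0347$. Also

$$\sigma^2\le(1+10^{-9})\,\frac{\lambda^2}{16\pi^2m^2}\ln\Big(1+\frac{\Lambda^2}{m^2}\Big)<10^{-5}.$$

Finally, $n_\Lambda\le(\ell\Lambda)^4<10^{189}$ and $\delta^2/8\sigma^2>781$, which bounds $\eta$. The right side of (3) is then below $1.9\times10^{-6}$. Equation (4) gives $m-m_{h,r}\le\frac23\sigma^2m$. ∎

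At the three cutoffs of [1], formula (10) gives the following values for every coupling in the range.

| $\Lambda$ | 10 TeV | 20 TeV | 30 TeV |
|---|---|---|---|
| $m_{s,r}^2/\lambda^2$ | 3.7691 | 3.7516 | 3.7413 |

The quantum correction is negative, as observed in [1]. However, it removes at most 3.3 percent of the squared bare mass. Proportionality to $\lambda^2$ holds without an additive constant, and the propagator has no tachyonic singularity.

The cutoff at which an instability does appear can also be located. The braces in (10) vanish at

$$\Lambda_c\simeq m\exp\left(4\pi^2\nu^2/m^2+\tfrac12\right)\approx4\times10^{68}\ \text{GeV}.$$

Take $\ell=m/\lambda^2$ and let $\lambda\to0$ at fixed $\Lambda$.

- If $\Lambda<\Lambda_c$, a small fixed $\delta$ keeps $\bar\mu^2/\lambda^2$ bounded away from zero. Then $\beta$ is bounded, $\sigma=O(\lambda)$ and $\eta\to0$, so (10) holds with $\varepsilon\to0$.
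- If $\Lambda>\Lambda_c$, the Hessian $U''(0)=Q$ has a negative eigenvalue, and the origin is not a local minimum of $U$.

## 5 Three Point Vertex

Insert $\omega G\omega=1-A+R$ into the definition of $V$. For any $c$ and $K$, this gives

$$\langle\bar\phi_kR_{q+k,q}\rangle=-\frac{\lambda\,\Omega^{-1/2}S(k)}{\omega_{q+k}\,\omega_q}\,\big(V(q,k)-1\big).$$

By the Cauchy–Schwarz inequality,

$$\lambda^2\Omega^{-1}S(k)C(q+k)C(q)\,|V(q,k)-1|^2\le\langle|R_{q+k,q}|^2\rangle .\tag{11}$$

In the setting of Theorem 1, the right side summed over $k$ is at most $\langle\|Re_q\|^2\rangle\le\frac{16}9\langle\|A^2e_q\|^2\rangle$.

The matrix $\langle A^2\rangle$ is diagonal, so the mean of $A^2e_q$ has squared norm at most $\sigma_q^4$. By (I1), applied to each real component, the variance of $A^2e_q$ is at most

$$\big\langle\|(A(\gamma)A+AA(\gamma))e_q\|^2\big\rangle\le4\sigma^2\sigma_q^2 .$$

Here the independence of $\gamma$ and $\phi$ was used to average the outer factor first. Thus $\langle\|Re_q\|^2\rangle\le\frac{80}9\sigma^2\sigma_q^2$. Dividing by $\lambda^2C(q)$ proves (5) and completes the proof of Theorem 1. ∎

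Under the assumptions of the Corollary, $\bar S/S\le1.062$. For every $q$, the root mean square of $V-1$ with weight $S(k)C(q+k)$ is therefore below $0.01$. This is the weight with which $V$ enters the Higgs DSE.

## 6 Removal of the Cutoff and Triviality

Theorem 1 cannot be carried to infinite cutoff, because $\sigma^2$ and $b$ grow like $\ln\Lambda$. Both masses must be renormalized, and a different region $K$ is needed. In this section $m=1$, and $\lesssim$ and $O(\cdot)$ hide only absolute constants.

**Theorem 2.** *There is $\lambda_0>0$ with the following property. Let*

$$0<\lambda\le\lambda_0,\qquad\lambda\le\mu\le1,\qquad\mu^{-4}\le\Omega\le\exp(\lambda^{-1/5}),\qquad\Lambda\ge2,$$

*and put $m_s^2=\mu^2+2\lambda^2\Pi(0)$. Then there is $c\ge0$ for which the state on the region (13) below has these properties.*

*(a) The inner region has probability at least $1-\eta$, where $\eta=\exp(-\lambda^{-1/5})$.*

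*(b) For all $|k|,|p|\le\Lambda$ and $|q|\le1$,*

$$|S(k)Q(k)-1|\lesssim\lambda^{1/2},\qquad|H(p)/C(p)-1|\lesssim\lambda,\qquad\int_{|k|\le1}|V(q,k)-1|^2\lesssim\lambda .$$

*(c) At fixed $\lambda,\mu,\Omega$, every sequence of cutoffs tending to infinity has a subsequence along which the law of $(\phi,h)$ converges, together with all moments of the Fourier modes. Every such limit obeys (b), with $Q$ replaced by its limit, and is non-Gaussian.*

The allowed range includes the renormalized version $\mu=\nu\lambda/m$ of the line (1). Throughout the proof $\lambda$ is small, and

$$r=2\lceil\lambda^{-1/5}\rceil,\qquad a=1/r,\qquad\delta=\lambda^{3/4}.$$

Thus $\ell\ge1$, $\Omega^{1/r}\le e$ and $\delta r\lesssim\lambda^{1/2}$.

### 6.1 The convex region

Define the Hermitian matrix

$$M_{pq}=\frac{\lambda\,\Omega^{-1/2}\phi_{p-q}}{\omega_p+\omega_q}.$$

It satisfies $\omega M+M\omega=\lambda\phi$, so that

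$$G^{-1}=(\omega+M)^2-(M^2-c).$$

The logarithmic divergence is now isolated in $M^2$, where $c$ can cancel it. Put

$$X=\omega^{-a}M\omega^{a-1},\qquad Z=\omega^{a-1}(M^2-c)\,\omega^{a-1},\qquad T=(1+X)^{-1}.$$

Since $\omega+M=\omega^a(1+X)\omega^{1-a}$,

$$\omega^{1-a}G\,\omega^{1-a}=T\,(\omega^{2a}-T^*ZT)^{-1}\,T^* .\tag{12}$$

Let $Z_+$ be the positive part of $Z$, and define

$$K=\{\|X\|_r\le\delta,\ \|Z_+\|_r\le\delta^2\},\qquad K_0=\{\|X\|_r\le\delta,\ \|Z\|_r\le\delta^2\}.\tag{13}$$

The state lives on $K$. The inner region is $K_0$ with both bounds halved.

The map $\phi\mapsto X$ is linear and injective. Each form $(v,Zv)$ is convex in $\phi$, and $\operatorname{Tr}Z_+^r$ is convex and increasing in $Z$. Hence $K$ is compact and convex. It is translation invariant, and contains $0$ in its interior for every $c\ge0$.

Let $G_+$ be given by (12) with $Z_+$ in place of $Z$. On $K$, Neumann series show that $0<G\le G_+$ and

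$$\omega^{1-a}G_+\omega^{1-a}=T\omega^{-a}(1+E)\omega^{-a}T^*=:\omega^{-2a}+Y,\tag{14}$$

where

$$\|E\|_r\lesssim\delta^2,\qquad\|Y\|_r\lesssim\delta,\qquad\|Y+X\omega^{-2a}+\omega^{-2a}X^*\|_r\lesssim\delta^2 .\tag{15}$$

On $K_0$, the same representation and bounds hold for $G$ itself.

**Lemma 2.** *For every $c\ge0$, one has $U''\ge(1-O(\lambda^{1/2}))Q$ on $K$ and $U''\le(1+O(\lambda^{1/2}))Q$ on $K_0$.*

*Proof.* Insert $G_+=C+\omega^{a-1}Y\omega^{a-1}$ and use Hölder's inequality:

$$|\operatorname{Tr}(G_+fG_+f)-\operatorname{Tr}(CfCf)|\le2\|Y\|_r\|\omega^{a-1}f\omega^{-1}\|_{2/(1-a)}^2+\|Y\|_r^2\|\omega^{a-1}f\omega^{a-1}\|_{2/(1-2a)}^2 .$$

The Kato–Seiler–Simon inequality [19] states that $\|g(p)f(x)\|_t\le\|f\|_{L^t}(\int_p|g|^t)^{1/t}$ for $t\ge2$. It holds on the torus by interpolation between $t=2$ and $t=\infty$. Factoring $f$ into functions of modulus $|f|^{u/(u+v)}$ and $|f|^{v/(u+v)}$ gives

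$$\|\omega^{-u}f\omega^{-v}\|_t\le\|f\|_{L^t}\Big(\int_p\omega_p^{-(u+v)t}\Big)^{1/t}.$$

In both terms above $(u+v)t\ge4+2a$, so the momentum sum is $O(r)$. The Sobolev inequality gives $\|f\|_{L^t}\lesssim\|\omega f\|$ for $2\le t\le4$, uniformly in $\ell\ge1$. The difference of traces is therefore $O(\delta r)\|\omega f\|^2$.

Finally, $\lambda^2\omega_k^2\le k^2+\mu^2\le Q(k)$. The lower bound follows from (2) and (6). On $K_0$ the same estimate applies to $G$ and gives the upper bound. ∎

Section 2.2 therefore applies with $\bar S(k)=2/(k^2+\mu^2)$. The counterterm is fixed by the condition

$$c=\langle M^2\rangle_{00}=\lambda^2\int_{|k|\le\Lambda}\frac{S(k)}{(\omega_k+1)^2}.\tag{16}$$

To see that a solution exists, fix $\Lambda$. Since $S\le\bar S$, the right side is positive and bounded independently of $c$. The sets $K$ lie in one compact set, and their indicators are continuous in $c$ off a set of measure zero. The weights $e^{-U}$ are locally bounded by (14). By dominated convergence and strict monotonicity in $J$, both $J$ and the right side of (16) are continuous in $c$. The intermediate value theorem gives a solution, and any solution may be used.

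### 6.2 Probability of the inner region

Write $[W]=\langle\|W\|_r^r\rangle^{1/r}$ for a random matrix $W$.

**Lemma 3.** *Under (16), $[X]\lesssim\lambda r$ and $[Z]\lesssim\lambda^2r$.*

*Proof.* Because $\Omega\mu^2\ge1$, the normalized sum of $\bar S$ over a unit ball around $k$ is $O(\omega_k^{-2})$. Hence $\bar S$ may be replaced by $\omega^{-2}$ in the convolution estimates below. Splitting at $\omega_p=2\omega_q$ gives, for $0<s\le1$,

$$I_s(q):=\int_p\frac{\bar S(p-q)}{\omega_p^{2s}(\omega_p+\omega_q)^2}\lesssim s^{-1}\omega_q^{-2s}.\tag{17}$$

The following consequence of (I4) and $\Omega^{1/r}\le e$ is used repeatedly. Suppose each variance of a centered Gaussian matrix $W$ is at most $v^2$ times a multiplier $\rho$ with $\sum_p\rho(p)^{r/2}\lesssim\Omega$. Then $[W]\lesssim v\sqrt r$.

*The matrix $X$.* The variances of $X(\gamma)$ are diagonal, and are at most $\lambda^2\omega^{2a-2}I_a$ and $\lambda^2\omega^{-2a}I_{1-a}$. Both are $O(\lambda^2r)\omega^{-2}$. By (I2), $[X]\lesssim\lambda r$.

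*The mean of $Z$.* The matrix $\langle M^2\rangle$ is diagonal, and (16) gives

$$\langle M^2\rangle_{qq}-c=\lambda^2\int_{|k|\le\Lambda}S(k)\left(\frac{1_{|q+k|\le\Lambda}}{(\omega_{q+k}+\omega_q)^2}-\frac1{(\omega_k+1)^2}\right).$$

Use $S\le\bar S$ and split the sum into three parts.

- For $\omega_k\le4\omega_q$, both fractions are at most $\omega_k^{-2}$. This part is $O(1+\ln\omega_q)$.
- For $\omega_k>4\omega_q$ and $|q+k|\le\Lambda$, their difference is $O(\omega_q\omega_k^{-3})$. This part is $O(1)$.
- The remaining $k$ satisfy $\frac45\le\omega_k/\sqrt{1+\Lambda^2}\le1$. This part is also $O(1)$.

Multiplying by $\omega_q^{2a-2}$ and summing $r$-th powers gives $\|\langle Z\rangle\|_r\lesssim\lambda^2$.

*The fluctuation of $Z$.* Let $\gamma'$ be an independent copy of $\gamma$. Put $W=\omega^{a-1}M(\gamma)$ and $W'=M(\gamma')\omega^{a-1}$. By (I3), followed by (I2) at fixed $\gamma'$,

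$$[Z-\langle Z\rangle]\le\pi\,[WW'].$$

Apply (I4) to $\gamma'$ at fixed $\gamma$. By (17), one variance of $WW'$ is at most $O(\lambda^2)W\omega^{2a-2}W^*$.

For the other variance, expand $\gamma'$ in modes. The matrix $M(e_l)\omega^{a-1}$ is a shift by $l$ followed by multiplication by $\lambda\Omega^{-1/2}w_l$, where

$$w_l(p)=\frac{\omega_{p-l}^{\,a-1}}{\omega_p+\omega_{p-l}}.$$

By the triangle inequality, this variance has Schatten $r/2$ norm at most $\lambda^2\int_l\bar S(l)\|Ww_l\|_r^2$. Minkowski's inequality then gives

$$[WW']^2\lesssim r\lambda^2\Big([W\omega^{a-1}]^2+\int_l\bar S(l)\,[Ww_l]^2\Big).\tag{18}$$

Both variances of $W\omega^{a-1}$ are $O(\lambda^2)\omega^{4a-4}$, so $[W\omega^{a-1}]^2\lesssim\lambda^2r$.

For the second term in (18), the inequality $\max(\omega_p,\omega_{p-l})\ge\omega_l/2$ gives

$$w_l(p)^2\omega_p^{2a-2}\lesssim\omega_l^{-3}\rho_l(p),\qquad\rho_l(p)=\min(\omega_p,\omega_{p-l})^{4a-3}.$$

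The two variances of $Ww_l$ are diagonal. They are bounded respectively by

$$\lambda^2w_l(p)^2I_{1-a}(p)\lesssim\lambda^2\omega_l^{-3}\rho_l(p)$$

and

$$\lambda^2\omega_q^{2a-2}\int_p\frac{\bar S(q-p)\,w_l(p)^2}{(\omega_p+\omega_q)^2}\lesssim\lambda^2\omega_l^{-3}\omega_q^{2a-2}\int_p\bar S(q-p)\rho_l(p).$$

The last sum is bounded uniformly in $q$ and $l$, since its total decay exponent $5-4a$ exceeds $9/2$. Thus $[Ww_l]^2\lesssim\lambda^2r\,\omega_l^{-3}$. As $\int_l\bar S(l)\omega_l^{-3}\lesssim1$, equation (18) gives $[WW']\lesssim\lambda^2r$. ∎

Both $\lambda r/\delta$ and $\lambda^2r/\delta^2$ tend to zero with $\lambda$. By Lemma 3 and Markov's inequality, the complement of the inner region has probability at most $2e^{-r}\le\eta$. This proves (a).

### 6.3 Correlation functions

*Scalar propagator.* Lemma 2 and (I1) give $SQ\le1+O(\lambda^{1/2})$. For the lower bound take

$$\chi=\psi(\|X\|_r/\delta)\,\psi(\|Z\|_r/\delta^2),$$

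which is supported in $K_0$. For a real normalized plane wave $f$, the matrix $M(f)$ is a sum of at most two weighted shifts. Reading off the weights gives, on $K_0$,

$$\|\partial_fX\|_r\lesssim\lambda,\qquad\|\partial_fZ\|_r\le2\|\omega^{a-1}M(f)\omega^a\|\,\|X\|_r\lesssim\lambda\delta .$$

Hence $\langle(\partial_f\chi)^2\rangle\lesssim\eta\lambda^2/\delta^2\le\eta Q(k)/\delta^2$. Lemmas 1 and 2 give $SQ\ge1-O(\lambda^{1/2})$.

*Higgs propagator.* By (14), $\omega_p^2(G_+)_{pp}=(v,(1+E)v)$, where

$$v=\omega^{-a}T^*\omega^ae_p=e_p-\omega^{-a}T^*\omega^{a-1}Me_p .$$

By (I2) and (17), $\langle\|v-e_p\|^2\rangle\lesssim\lambda^2I_{1-a}(p)\lesssim\lambda^2$. Since $G\le G_+$, this gives $H/C\le1+O(\lambda)$. On $K_0$ one has $\omega_p^2G_{pp}\ge(1-O(\delta^2))\|v\|^2$, and elsewhere $G_{pp}\ge0$. With (a), this gives $H/C\ge1-O(\lambda)$.

*Vertex.* Since $\omega^{-a}A\omega^{-a}=X\omega^{-2a}+\omega^{-2a}X^*$, the last bound in (15) says that $\|\omega^{-a}R\omega^{-a}\|\lesssim\delta^2$ on $K_0$. On the rest of $K$ this norm is $O(1)$, because $0<G\le G_+$. Therefore

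$$\langle\|\omega^{-a}R\omega^{-a}\|^2\rangle\lesssim\delta^4+\eta\lesssim\lambda^3 .\tag{19}$$

Next, write

$$\Pi(0)-\Pi(k)=\tfrac12\int_p\big(C(p)-C(p+k)\big)^2 .$$

For fixed $k$, the summand decays like $\omega_p^{-6}$, apart from a shell at the cutoff whose contribution decays like $1/\Lambda$. So $Q(k)$ converges as $\Lambda\to\infty$. For $|k|\le1$ it also follows that $Q(k)\lesssim1$, and hence $S(k)\gtrsim1$.

For $|q|,|k|\le1$, all factors of $C$ and $\omega$ in (11) and (19) are comparable to 1. Summing (11) over these $k$ and using (19) gives the vertex bound. This proves (b).

### 6.4 The continuum limit

At fixed $\lambda,\mu,\Omega$, part (b) bounds the mean square of both fields in every Sobolev space of order $-s$ with $s>1$, uniformly in $\Lambda$. By compact embedding, their laws are tight in each of these spaces.

Every moment of $\phi_k$ is uniformly bounded by (I2). The same holds for $h_p$, which is conditionally Gaussian with variance $G_{pp}\lesssim1$. All moments therefore converge along any weakly convergent subsequence. The vertex bound involves finitely many modes, so all of (b) passes to the limit.

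Since $\int_{|k|\le1}1\gtrsim1$, the limit has a momentum $k$ with $|V(0,k)-1|\le\frac12$ and $S(k)>0$. Thus

$$\langle\bar\phi_k\,h^1_k\,\bar h^1_0\rangle\ne0 .$$

All fields have mean zero, and a centered Gaussian measure has no third moments. This proves (c) and completes the proof of Theorem 2. ∎

## 7 Conclusion

The metastable state of the Wick Cutkosky model has been controlled without truncation over the full parameter range of [1]. The stability of the Higgs propagator and the negative sign of the scalar self energy found there are confirmed. The negative squared scalar masses are absent in this state, and the vertex is close to tree level in the mean square sense of (5). A plausible reason for the difference is that two propagator equations do not determine a vertex depending on two momenta.

The squared scalar mass is given by (10). At weak coupling on the line (1), the origin loses its local stability only near a cutoff of $4\times10^{68}$ GeV. After the masses are renormalized, the cutoff can be removed at fixed coupling, and the three point function stays close to its non-zero tree level value.

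The results have definite limits. They concern a restricted Euclidean ensemble in finite volume, and give no reflection positivity or continuation to timelike momenta. Uniqueness of the continuum limit is not proved. The constant $\lambda_0$ has not been evaluated, so Theorem 2, unlike Theorem 1, is not asserted for any specific coupling of [1].
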